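\documentclass[a4paper]{jpconf}
\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\trc}{\mathrm{Tr}\,}
\newcommand{\rep}{\mathrm{Re}\,}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}

\begin{document}
\title{Exact drag and unitarity limits for heavy mesons in hadronic matter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the relaxation of a heavy meson in an ideal gas of light mesons, at leading order in the inverse heavy mass and to all orders in the heavy--light interaction and the gas density. No kinetic equation is used. For $s$-wave coupling, the drag coefficient at any momentum is given exactly by one on-shell retarded amplitude, which includes coupled channels, multi-meson processes and thermal broadening. For arbitrary interactions in the partial waves $l\le L$ we obtain the optimal upper limit on the drag at zero momentum. For $s$-waves we also obtain a limit valid at all momenta. In a gas of $\pi$, $K$, $\bar K$ and $\eta$ at $T=150$~MeV, every $s$-wave interaction gives $2\pi TD_s\ge4.2$, and a $B$-meson relaxation time of at least 31~fm at rest and 26~fm at any momentum. A solvable case shows that adding a separate Landau-cut collision term, as in off-shell kinetic theory, can count the same collisions twice.
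\end{abstract}

\section{Introduction}
Charm and bottom quarks are created in the first instants of a heavy-ion collision and cross every later stage of the fireball. What their spectra can tell us about the quark--gluon plasma therefore depends on how much they are altered after hadronization. This is measured by the drag coefficient $F$, defined by $\dd\vec p/\dd t=-F(p)\,\vec p$, and by the spatial diffusion coefficient $D_s=T/[MF(0)]$, where $M$ is the heavy-meson mass.

These coefficients have been calculated in heavy-meson chiral perturbation theory \cite{Laine}, with empirical amplitudes \cite{He}, and with unitarized $s$-wave amplitudes \cite{AbreuD,AbreuB}. From the last approach, Cabrera {\it et al} \cite{Cabrera} quote a relaxation time $\lambda_B=1/F\simeq80$~fm for $B$ mesons at $T=150$~MeV and $p=1$~GeV, and conclude that bottom retains its memory of the transition. That estimate assumes independent binary collisions with vacuum amplitudes. The most complete treatment to date uses selfconsistent thermal $T$-matrices in an off-shell kinetic equation \cite{TMRT,Montana} (see \cite{Review} for a review). It finds transport coefficients larger by a factor of 2--3 at this temperature \cite{TorresProc}, mainly through a Landau-cut contribution. Since one class of medium corrections is reported to be so large, a statement that holds for all of them is needed.

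Related questions have been studied for impurities in other systems. The friction on a potential scatterer in a free gas is known in terms of phase shifts \cite{dAgliano,Bonig}. Unitarity limits on the force are known for linear optical scatterers \cite{Liu} and for binary $s$-wave collisions \cite{Atoms}. For the Anderson model, the friction \cite{Yoshimori}, the resistivity \cite{Costi} and the current under a finite bias \cite{Meir} can be expressed through the local Green function. The use of a one-particle $S$-matrix of modulus below one to describe inelastic impurity scattering is also established \cite{Zarand,Goldstein}. We draw on these ideas and on the input--output formalism \cite{Gardiner}.

In this work we derive an exact formula for the drag on a heavy meson with arbitrary internal dynamics, Eq.~(\ref{eq:exact}), and two upper limits, Eqs.~(\ref{eq:bound0}) and (\ref{eq:boundp}). To our knowledge, such limits have not been obtained before for a nonlinear scatterer that interacts with many thermal bosons at once. They depend on no coupling constant, cutoff or resummation scheme. The strange sector of \cite{Cabrera} is not considered here.

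\section{A heavy meson in a hot meson gas}

\subsection{Hamiltonian and steady state}

We take $M\to\infty$ at fixed velocity $v$, with $p=M\gamma v$. This is the limit in which heavy-flavour transport coefficients are defined nonperturbatively \cite{CLM,Laine}. In its rest frame the heavy meson is a fixed source, and
\begin{equation}
H=H_h+H_0+V\ ,\qquad H_0=\int\dd\omega\,\omega\,a^\dagger(\omega)\,a(\omega)\ .
\end{equation}
Here $H_h$ acts on the internal states ($B$, $B^*$, $B_s$, bare resonances and so on). The column $a(\omega)$ has components $\alpha=(i,l,m)$, where $i$ is the light species, with each charge state counted separately. They obey $[a_\alpha(\omega),a^\dagger_\beta(\omega')]=\delta_{\alpha\beta}\delta(\omega-\omega')$. Energy integrals start at the mass $m_i$, and $k=(\omega^2-m_i^2)^{1/2}$.

The interaction $V$ is any rotationally invariant Hermitian function of the internal operators and of finitely many smeared fields $\int\dd\omega\,g(\omega)a_\alpha(\omega)$ and their adjoints. It may change the internal state and contain any number of light mesons. We call a partial wave \emph{coupled} if it appears in $V$, and write $\Pi$ for the projector on the coupled waves. The calculations in \cite{AbreuB,TMRT,Montana} also treat the light mesons as free, and couple only $l=0$.

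The light-meson momentum is $P_z=\int\dd\omega\,a^\dagger kKa$, where $K$ is the matrix of $u=\cos\theta$ between spherical harmonics. It connects $l$ only to $l\pm1$, and
\begin{equation}
\label{eq:K}
\sum_m|K_{l+1\,m,\,lm}|^2=\sum_{m=-l}^{l}\frac{(l+1)^2-m^2}{(2l+1)(2l+3)}=\frac{l+1}{3}\ .
\end{equation}
In the remote past the gas is uncorrelated with the source and flows along $+z$, with density matrix proportional to $\exp[-\gamma(H_0-vP_z)/T]$. Its occupation number is
\begin{equation}
n_v(\omega,u)=n\big(\gamma(\omega-vku)\big)\ ,\qquad n(x)=\frac{1}{e^{x/T}-1}\ .
\end{equation}
We make the usual assumption behind a transport coefficient. The system reaches a unique steady state, differentiable in $v$, whose connected correlations are integrable in time, and at $v=0$ this is the thermal state. By momentum conservation the force on the source is $f=-\langle\dd P_z/\dd t\rangle$. A longitudinal force is the same in the frame of the gas, so $F=f/(M\gamma v)$.

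\subsection{Incoming and outgoing mesons}

Let $j(\omega)=[a(\omega),V]$, which vanishes for uncoupled waves. The Heisenberg equation $i\dot a=\omega a+j$ gives
\begin{align}
a(\omega,t)&=e^{-i\omega t}a_\inn(\omega)-i\int_{-\infty}^t\dd s\,e^{-i\omega(t-s)}j(\omega,s)\ ,\label{eq:a}\\
a_\out(\omega)&\equiv\lim_{t\to\infty}e^{i\omega t}a(\omega,t)=a_\inn(\omega)-i\int_{-\infty}^{\infty}\dd s\,e^{i\omega s}j(\omega,s)\ ,\label{eq:out}
\end{align}
where the limit is taken on wave packets. Both $a_\inn$ and $a_\out$ obey canonical commutation relations. By stationarity we can define matrices $N_\out$ and $S$ through
\begin{equation}
\label{eq:def}
\begin{split}
\langle a^\dagger_{\out,\beta}(\omega')\,a_{\out,\alpha}(\omega)\rangle&=N_{\out,\alpha\beta}(\omega)\,\delta(\omega-\omega')\ ,\\
\langle[a_{\out,\alpha}(\omega),a^\dagger_{\inn,\beta}(\omega')]\rangle&=S_{\alpha\beta}(\omega)\,\delta(\omega-\omega')\ .
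\end{split}
\end{equation}
The incoming occupation matrix $N$ is the matrix of $n_v$ between spherical harmonics. Inserting Eq.~(\ref{eq:out}) in the definition of $S$, and eliminating $a_\inn^\dagger$ with Eq.~(\ref{eq:a}), one finds
\begin{equation}
\label{eq:T}
S=1-2\pi i\,\mathcal T\ ,\qquad
\mathcal T_{\alpha\beta}=\langle[j_\alpha,a_\beta^\dagger]\rangle-i\int_0^\infty\dd t\,e^{i\omega t}\langle[j_\alpha(\omega,t),j_\beta^\dagger(\omega,0)]\rangle\ .
\end{equation}
Thus $\mathcal T$ is the full on-shell retarded amplitude for a light meson to scatter off the source in the medium. It vanishes if either index is uncoupled, so $S-1=\Pi(S-1)\Pi$.

We need two identities. For the first, let $\mathcal Q=\int\dd\omega\,a^\dagger Qa$ with $Q(\omega)$ a Hermitian matrix. Then $\dd\mathcal Q/\dd t=i\int\dd\omega\,(j^\dagger Qa-a^\dagger Qj)$. When Eq.~(\ref{eq:a}) is inserted at $t=0$, the two half-line integrals combine by stationarity:
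\begin{equation}
\Big\langle\frac{\dd\mathcal Q}{\dd t}\Big\rangle=\int\dd\omega\,\Big\{i\langle j^\dagger Qa_\inn-a_\inn^\dagger Qj\rangle+\int_{-\infty}^{\infty}\dd s\,e^{i\omega s}\langle j^\dagger(\omega,0)\,Q\,j(\omega,s)\rangle\Big\}\ .
\end{equation}
By Eq.~(\ref{eq:out}), the same braces multiply $2\pi\delta(\omega-\omega')$ in $\langle a_\out^\dagger(\omega')Qa_\out(\omega)-a_\inn^\dagger(\omega')Qa_\inn(\omega)\rangle$. Hence $\langle\dd\mathcal Q/\dd t\rangle=\int\dd\omega\,\trc Q(N_\out-N)/2\pi$. We apply this to $P_z$ and to $H_0$. In the steady state $\langle\dd H_0/\dd t\rangle=-\dd\langle H_h+V\rangle/\dd t=0$, so that
\begin{equation}
\label{eq:balance}
f=\int\frac{\dd\omega}{2\pi}\,\trc kK(N-N_\out)\ ,\qquad \int\dd\omega\,\omega\,\trc(N_\out-N)=0\ .
\end{equation}
Both traces are finite sums, because $N_\out-N$ vanishes between uncoupled waves.

For the second identity, note that the incoming density matrix is the exponential of a quadratic form. Cyclicity of the trace then gives Gaudin's relation \cite{Gaudin}, valid for any operator $O$:
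\begin{equation}
\label{eq:Gaudin}
\langle a^\dagger_{\inn,\beta}(\omega)\,O\rangle=\sum_{\mu}\langle[O,a^\dagger_{\inn,\mu}(\omega)]\rangle\,N_{\mu\beta}(\omega)\ .
\end{equation}
Write $a_\out=Sa_\inn+R$. The definition of $S$ gives $\langle[R,a_\inn^\dagger]\rangle=0$, and so $\langle a_\inn^\dagger R\rangle=0$. Moreover $R$ vanishes for uncoupled waves. With $\Delta$ the occupation matrix of $R$, we obtain
\begin{equation}
\label{eq:key}
N_\out=SNS^\dagger+\Delta\ ,\qquad \Delta=\Pi\Delta\Pi\ge0\ .
\end{equation}
The matrix $\Delta$ contains all incoherent emission by the source.

At $v=0$ more can be said. The operator $a_\out(\omega)$ evolves as $e^{-i\omega t}$ under $H$. The Kubo--Martin--Schwinger condition therefore gives Eq.~(\ref{eq:Gaudin}) for $a_\out$ too, with $N=n(\omega)$. Since the commutators of outgoing operators are numbers, iterating this relation gives Wick's theorem. Thus \emph{in equilibrium the outgoing operators, taken by themselves, have the correlation functions of the ideal gas}. In particular $N_\out=n(\omega)$, and Eq.~(\ref{eq:key}) becomes
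\begin{equation}
\label{eq:unit}
SS^\dagger=1-\Delta/n\le1\qquad(v=0)\ .
\end{equation}

\subsection{The drag coefficient to all orders}

Suppose that no two consecutive partial waves are coupled. This covers pure $s$-wave coupling. It also covers $s$- and $d$-waves together, through which the lowest positive-parity heavy mesons are formed. Then $\Pi K\Pi=0$. With $D=S-1$, Eq.~(\ref{eq:key}) reads
\begin{equation}
N_\out-N=DN+ND^\dagger+(DND^\dagger+\Delta)\ .
\end{equation}
The term in parentheses lies entirely in the coupled block, so it drops out of the force in Eq.~(\ref{eq:balance}). What remains is
\begin{equation}
\label{eq:exact}
F(p)=\frac{1}{\pi p}\int\dd\omega\;\rep\trc\big[(1-S)\,N\,kK\big]\ .
\end{equation}
This holds at every temperature and velocity, with $S$ evaluated in the corresponding steady state. For $s$-wave coupling it becomes
\begin{equation}
\label{eq:swave}
F(p)=\frac{1}{\pi p}\sum_i\int\dd\omega\,k\,n_1\,(1-\rep S_{ii})\ ,\qquad n_0=\overline{n_v}\ ,\quad n_1=\overline{u\,n_v}\ ,
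\end{equation}
where the bar is the angular average.

For small $v$ we have $N=n+(v/T)\,n(1+n)\,kK+O(v^2)$. The first term does not contribute to Eq.~(\ref{eq:exact}), again because $\Pi K\Pi=0$. In the second, rotational invariance replaces $K^2$ by $1/3$. Therefore
\begin{equation}
\label{eq:F0}
F(0)=\frac{1}{3\pi MT}\int\dd\omega\,n(1+n)\,\rep\trc k^2(1-S)
=\frac{1}{3MT}\sum_i\int\frac{\dd^3k}{(2\pi)^3}\frac{k^3}{\omega}\,n(1+n)\,\sigma_i\ ,
\end{equation}
where $\sigma_i=(2\pi/k^2)\sum_{lm}(1-\rep S_{ilm,ilm})$. If $\sigma_i$ is replaced by the vacuum cross section, this is the heavy-mass limit of the kinetic formula used in \cite{AbreuB,Cabrera}. The whole effect of the medium is thus to replace that cross section by the one obtained from the optical theorem for $\mathcal T$.

As a check, we calculate the momentum diffusion coefficient $\kappa=\int\dd t\,\langle\hat f(t)\hat f(0)\rangle$ directly, for $s$-wave coupling at $v=0$. The force operator is $\hat f=(i/\sqrt3)\sum_i\int\dd\omega\,k\,(b^\dagger j-j^\dagger b)$, where $b$ annihilates the wave $l=1$, $m=0$. That wave is free and statistically independent of $j$, so the correlator factorizes. By Eq.~(\ref{eq:out}) the Fourier transform of $j$ is $i(a_\out-a_\inn)$. Using Eq.~(\ref{eq:Gaudin}) and $N_\out=n$, the spectra of $\langle j^\dagger j\rangle$ and $\langle jj^\dagger\rangle$ are $n(1-\rep S_{ii})/\pi$ and $(1+n)(1-\rep S_{ii})/\pi$. They are multiplied by $1+n$ and $n$ respectively, which gives
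\begin{equation}
\kappa=\frac{2}{3\pi}\sum_i\int\dd\omega\,k^2\,n(1+n)\,(1-\rep S_{ii})=2MTF(0)\ .
\end{equation}
This is the Einstein relation.

\section{Unitarity limits on heavy-flavour relaxation}

The limits involve only two integrals over the free gas. With $x_i=m_i/T$ and $K_2$ a modified Bessel function, they are
\begin{align}
W&=\sum_i\int\dd\omega\,\omega\,n=T^2\sum_i\Big[\mathrm{Li}_2(e^{-x_i})-x_i\ln(1-e^{-x_i})\Big]\ ,\label{eq:W}\\
Y&=\sum_i\int\dd\omega\,k^3\,n(1+n)^2=\frac32\,T^4\sum_ix_i^2\sum_{r=1}^\infty\Big(1+\frac1r\Big)K_2(rx_i)\ .\label{eq:Y}
\end{align}
An integration by parts gives
\begin{equation}
\label{eq:parts}
\sum_i\int\dd\omega\,k^2\,n(1+n)=2TW\ .
\end{equation}

\subsection{The optimal limit at zero momentum}

For $s$-wave coupling, Eqs.~(\ref{eq:unit}), (\ref{eq:F0}) and (\ref{eq:parts}) give $F(0)\le4W/(3\pi M)$ at once. When consecutive waves are coupled, as happens once the $p$-wave $B^*B\pi$ vertex is added, the incoherent emission carries momentum and Eq.~(\ref{eq:exact}) no longer applies. We treat the general case by comparing the fluctuations of the incoming and outgoing momentum fluxes.

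Let $\Pi$ now project on all waves with $l\le L$, and set $K_L=K-(1-\Pi)K(1-\Pi)$. For each species, Eq.~(\ref{eq:K}) gives
\begin{equation}
\trc K_L^2=\frac23\,\nu_L\ ,\qquad \nu_L=\sum_{l=0}^L(l+1)=\frac{(L+1)(L+2)}{2}\ .
\end{equation}
Define the incoming flux
\begin{equation}
I_\inn(t)=c^\dagger_\inn(t)\,K_L\,c_\inn(t)\ ,\qquad c_\inn(t)=\int\frac{\dd\omega}{\sqrt{2\pi}}\,\sqrt k\,e^{-i\omega t}a_\inn(\omega)\ ,
\end{equation}
and likewise $I_\out$. Equation (\ref{eq:balance}) states that $f=\langle I_\inn-I_\out\rangle$. In equilibrium we introduce the form $(X,Z)=\int\dd t\,\langle X(0)Z(t)\rangle_c$ for Hermitian $X$ and $Z$, where $c$ denotes the connected part. It is the covariance per unit time of long time integrals of $X$ and $Z$, so it obeys the Cauchy--Schwarz inequality. Wick's theorem holds for the incoming and for the outgoing operators separately. Hence
\begin{equation}
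\label{eq:norm}
(I_\out,I_\out)=(I_\inn,I_\inn)=\frac{2\nu_L}{3}\sum_i\int\frac{\dd\omega}{2\pi}\,k^2\,n(1+n)=\frac{2\nu_LTW}{3\pi}\ .
\end{equation}

Next we differentiate the incoming density matrix. Since $P_z$ commutes with $H_0$, we have $\partial_v\langle O\rangle=\langle O\,P_z^\inn\rangle_c/T$ at $v=0$. Here $P_z^\inn=\int\dd t\,I_\inn(t)+P'$, where $P'$ is bilinear in the waves with $l>L$. At $v=0$ these free waves are independent of the source and of the waves with $l\le L$. Each term of $I_\inn$ or $I_\out$ contains at most one of them. Terms with none have no connected correlation with $P'$, and terms with one give an odd Gaussian moment. So $P'$ does not contribute, and
\begin{equation}
MTF(0)=T\,\partial_vf\big|_{v=0}=(I_\inn,I_\inn)-(I_\out,I_\inn)\le2\,(I_\inn,I_\inn)\ .
\end{equation}
The last step uses the Cauchy--Schwarz inequality and Eq.~(\ref{eq:norm}). For every interaction confined to $l\le L$ we conclude that
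\begin{equation}
\label{eq:bound0}
F(0)\le\frac{4\nu_LW}{3\pi M}\ ,\qquad 2\pi TD_s\ge\frac{3\pi^2T^2}{2\nu_LW}\ .
\end{equation}
For $d$ light species $W\le d\pi^2T^2/6$, so $2\pi TD_s\ge9/(d\,\nu_L)$ at any temperature.

The constant in Eq.~(\ref{eq:bound0}) cannot be lowered. To show this we use the separable potential with a prescribed phase shift \cite{Tabakin}. Take a smooth $\delta(\omega)$ of compact support above threshold, with $-\pi/2\le\delta\le0$, and define
\begin{equation}
\Omega(z)=\exp\Big[-\frac1\pi\int\frac{\dd\omega\,\delta(\omega)}{\omega-z}\Big]=1+\int\frac{\dd\omega\,g^2(\omega)}{\omega-z}\ ,\qquad \pi g^2(\omega)=\mathrm{Im}\,\Omega(\omega+i0)\ge0\ .
\end{equation}
The interaction $G^\dagger G$, with $G=\int\dd\omega\,g\,a_\alpha$, has no bound state because $\Omega$ has no zero. Its equation of motion is linear and gives $S=1-2\pi ig^2/\Omega(\omega+i0)=e^{2i\delta}$ at any temperature. We include such a term for every $i$ and $m$, and for $l=L,L-2,\dots$, so that Eq.~(\ref{eq:F0}) applies. The sum of $2l+1$ over these waves is $\nu_L$. As $\delta\to-\pi/2$ pointwise, $F(0)$ tends to $4\nu_LW/(3\pi M)$.

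\subsection{A limit at arbitrary momentum}

We return to $s$-wave coupling. A moving source is out of equilibrium and may amplify light mesons at some energies, so Eq.~(\ref{eq:unit}) is not available. Energy conservation takes its place. Equation (\ref{eq:key}) gives $N_{\out,ii}\ge|S_{ii}|^2n_0$ in the $s$-wave, and the second relation in Eq.~(\ref{eq:balance}) then implies
\begin{equation}
\sum_i\int\dd\omega\,\omega\,n_0\,|S_{ii}|^2\le\sum_i\int\dd\omega\,\omega\,n_0\equiv\mathcal B\ .
\end{equation}
Since $n_1\ge0$, the Cauchy--Schwarz inequality applied to Eq.~(\ref{eq:swave}) gives
\begin{equation}
\label{eq:ABC}
\pi f\le\mathcal A+\sqrt{\mathcal B\,\mathcal C}\ ,\qquad
\mathcal A=\sum_i\int\dd\omega\,k\,n_1\ ,\qquad
\mathcal C=\sum_i\int\dd\omega\,\frac{k^2n_1^2}{\omega\,n_0}\ .
\end{equation}

We bound the three integrals in the frame of the gas. There a light meson has energy $\varepsilon$, momentum $\vec q$ and direction cosine $u'$, with
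\begin{equation}
\omega=\gamma(\varepsilon+vqu')\ ,\qquad k_z=\gamma(qu'+v\varepsilon)\ ,\qquad k_\perp=q_\perp\ ,\qquad n_v=n(\varepsilon)\ .
\end{equation}
The invariance of $\dd^3k/\omega$ turns $\int\dd\omega\,k\,\overline{(\cdots)}$ into $\int\dd\varepsilon\,q\,\overline{(\cdots)}$, where the second bar averages over $u'$.

For $\mathcal B$ we need the average of $\omega/k$ at fixed $q$. As $u'$ varies, $k$ runs from $\gamma|q-v\varepsilon|$ to $\gamma(q+v\varepsilon)$, with $\omega\,\dd\omega=k\,\dd k$. The average is therefore $(q+v\varepsilon-|q-v\varepsilon|)/(2vq)\le\varepsilon/q$, and
\begin{equation}
\label{eq:B}
\mathcal B\le\sum_i\int\dd\varepsilon\,\varepsilon\,n(\varepsilon)=W\ .
\end{equation}

For $\mathcal A$ we first integrate by parts in $u$:
\begin{equation}
\label{eq:n1}
n_1=\frac{\gamma vk}{T}\;\overline{w\,n_v(1+n_v)}\ ,\qquad w=\frac{1-u^2}{2}\ .
\end{equation}
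Because $\gamma\ge1$, we have $k\ge|\vec q+v\varepsilon\hat z|$. Let $r_>$ and $r_<$ be the larger and the smaller of $q$ and $v\varepsilon$. The Legendre expansion of the inverse distance gives
\begin{equation}
\frac12\int_{-1}^1\dd u'\,\frac{1-u'^2}{|\vec q+v\varepsilon\hat z|}=\frac23\Big(\frac1{r_>}-\frac{r_<^2}{5r_>^3}\Big)\le\frac{2}{3q}\ .
\end{equation}
Using $k^2w=q_\perp^2/2$ and Eq.~(\ref{eq:parts}), we find
\begin{equation}
\label{eq:A}
\mathcal A=\frac{\gamma v}{2T}\sum_i\int\dd\varepsilon\,q\,n(1+n)\,\overline{q_\perp^2/k}\le\frac{\gamma v}{3T}\sum_i\int\dd\varepsilon\,q^2\,n(1+n)=\frac23\,\gamma v\,W\ .
\end{equation}

For $\mathcal C$, the Cauchy--Schwarz inequality in Eq.~(\ref{eq:n1}) gives
\begin{equation}
n_1^2\le\Big(\frac{\gamma vk}{T}\Big)^2\;\overline{w\,n_v}\;\;\overline{w\,n_v(1+n_v)^2}\ .
\end{equation}
The function $n_v$ is convex in $u$, so its even part increases with $|u|$, whereas $w$ decreases. Chebyshev's integral inequality then gives $\overline{w\,n_v}\le\overline w\,n_0=n_0/3$. With $k\le\omega$ and $\overline{q_\perp^2}=2q^2/3$,
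\begin{equation}
\label{eq:C}
\mathcal C\le\frac{(\gamma v)^2}{6T^2}\sum_i\int\dd\varepsilon\,q\,n(1+n)^2\,\overline{q_\perp^2\,k/\omega}\le\frac{(\gamma v)^2\,Y}{9T^2}\ .
\end{equation}

When Eqs.~(\ref{eq:B}), (\ref{eq:A}) and (\ref{eq:C}) are inserted in Eq.~(\ref{eq:ABC}), the factor $\gamma v$ cancels against the one in $p$. For every $s$-wave interaction and every momentum,
\begin{equation}
\label{eq:boundp}
F(p)\le\frac{1}{3\pi M}\Big(2W+\frac{\sqrt{WY}}{T}\Big)\ .
\end{equation}
We do not claim that this constant is optimal. In the cases evaluated below it is within 17\% of the optimal zero-momentum value, so no momentum-independent limit can be much stronger. For fast mesons a second limit is useful. Since $kn_1\le\omega n_0$, both $\mathcal A$ and $\mathcal C$ are at most $\mathcal B$, and the energy loss per unit length obeys
\begin{equation}
\label{eq:dEdx}
-\dd E/\dd x=f\le2W/\pi\ .
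\end{equation}

\section{Bottomed mesons in the hadronic phase}

Table~\ref{tab} lists the limits for $B$ mesons, obtained by summing the series in Eqs.~(\ref{eq:W}) and (\ref{eq:Y}). We use the masses of \cite{AbreuB}: $M=5279$~MeV, $m_\pi=138$~MeV, $m_K=496$~MeV and $m_\eta=548$~MeV.

\begin{table}[h]
\caption{\label{tab}Lower limits on the diffusion coefficient and on $\lambda_B=1/F$ for arbitrary $s$-wave interactions, from Eqs.~(\ref{eq:bound0}) and (\ref{eq:boundp}). The limits are rounded down.}
\begin{center}
\begin{tabular}{llccccc}
\br
$T$ (MeV)&Gas&$W/T^2$&$Y/T^4$&$2\pi TD_s$&$\lambda_B$, $p=0$&$\lambda_B$, any $p$\\
\mr
100&$\pi,K,\bar K,\eta$&2.203&15.7&6.7&111~fm&95~fm\\
150&$\pi$&2.745&17.5&5.3&39~fm&35~fm\\
150&$\pi,K,\bar K,\eta$&3.509&24.1&4.2&31~fm&26~fm\\
\br
\end{tabular}
\end{center}
\end{table}

The value $\lambda_B\simeq80$~fm of \cite{Cabrera,AbreuB} already corresponds to a third of the maximal drag. In the heavy-mass limit, no combination of $s$-wave resonances and medium effects can shorten it by more than a factor of about three. A $B$ meson that spends 10~fm in a gas at rest with $T\le150$~MeV keeps on average a fraction of at least $e^{-10/26}>2/3$ of its momentum. Its energy loss stays below 0.26~GeV/fm. The conclusion of \cite{Cabrera} that bottomed mesons do not relax in the meson gas therefore holds for the whole class of $s$-wave theories.

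Equation (\ref{eq:exact}) also provides a test of off-shell approximations. Let $V$ be quadratic in the light fields and independent of the internal state. The field equations are then linear, the commutator in Eq.~(\ref{eq:def}) is a number, and $S$ does not depend on $T$ or $v$. The drag calculated with \emph{vacuum} amplitudes is thus exact at every temperature. Yet in this model the heavy-meson propagator has a thermal width and the heavy--light loop has a Landau cut. Their effects on the drag must cancel against the remaining diagrams.

This cancellation is absent from the collision kernel in Eq.~(18) of \cite{TMRT}, which has the form
\begin{equation}
|T(E+\omega)|^2+|T(E-\omega')|^2\ .
\end{equation}
Here $T(\cdot)$ is the ladder amplitude, $E$ is the heavy-meson energy, $\omega$ and $\omega'$ are the light-meson energies, and the second term is the Landau contribution. Take $V=(\xi/2)\sum_i\phi_i^2(0)$, with real fields and a high cutoff. At order $\xi^2$ both terms equal $(2M\xi)^2$. The first alone gives $\sigma_i=\xi^2/4\pi$ and reproduces Eq.~(\ref{eq:F0}), so the sum gives twice the exact drag. The second term describes the same collision, with the roles of the two field operators exchanged. This example does not assess the numerical results of \cite{TMRT,Montana} for the chiral interaction, where $S$ does depend on temperature. It shows that the Landau term cannot in general be added as an independent process. Evaluating Eq.~(\ref{eq:T}) and inserting it in Eq.~(\ref{eq:exact}) avoids the problem.

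Higher partial waves weaken the limit by the factor $\nu_L$. For the full gas at 150~MeV, Eq.~(\ref{eq:bound0}) gives $\lambda_B\ge10$~fm for $L=1$ and $\lambda_B\ge5$~fm for $L=2$. Unitarity alone thus does not exclude substantial relaxation through these waves, but the examples that approach the limit scatter maximally at all thermal energies. The known $d$-wave states $B_1(5721)$ and $B_2^*(5747)$ are far from doing so. As an estimate, at leading order in the density, narrow resonances of width $\Gamma$ and degeneracy $\rho$ relative to the ground states add $\rho\,\Gamma k^2n(1+n)/(3MT)$ to Eq.~(\ref{eq:F0}). For $\rho=2$, $\Gamma\simeq25$~MeV and $\omega\simeq420$~MeV, this is about 4\% of the $s$-wave limit.

\section{Summary}

We have derived the drag on a heavy meson in an ideal meson gas without a kinetic equation or a truncation in the density. When no two consecutive partial waves are coupled, it is fixed at any momentum by the on-shell retarded amplitude of the light mesons. For any interaction with $l\le L$ it obeys the optimal limit (\ref{eq:bound0}) at zero momentum, and for $s$-waves it obeys the limit (\ref{eq:boundp}) at all momenta. The latter gives $\lambda_B\ge26$~fm for $T\le150$~MeV.

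These results assume that a steady state exists and that finitely many partial waves are coupled. They omit interactions among the light mesons away from the source. They also omit recoil corrections, which are governed by the ratio of the light-meson energy to $M$ and matter more for charm than for bottom. Within this setting they constrain any present or future many-body calculation of heavy-flavour transport.

\section*{References}
\begin{thebibliography}{99}
\bibitem{Laine} Laine M 2011 {\it J. High Energy Phys.} JHEP04(2011)124 (arXiv:1103.0372)
\bibitem{He} He M, Fries R J and Rapp R 2011 {\it Phys. Lett.} B {\bf 701} 445
\bibitem{AbreuD} Abreu L M, Cabrera D, Llanes-Estrada F J and Torres-Rincon J M 2011 {\it Ann. Phys.} {\bf 326} 2737 (arXiv:1104.3815)
\bibitem{AbreuB} Abreu L M, Cabrera D and Torres-Rincon J M 2013 {\it Phys. Rev.} D {\bf 87} 034019 (arXiv:1211.1331)
\bibitem{Cabrera} Cabrera D, Abreu L M, Bratkovskaya E, Ilner A, Llanes-Estrada F J, Ramos A, Tolos L and Torres-Rincon J M 2013 Strange and heavy mesons in hadronic matter, arXiv:1312.4343
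\bibitem{TMRT} Torres-Rincon J M, Monta\~na G, Ramos A and Tolos L 2022 {\it Phys. Rev.} C {\bf 105} 025203 (equation numbers refer to arXiv:2106.01156)
\bibitem{Montana} Monta\~na G, Ramos A, Tolos L and Torres-Rincon J M 2023 Recent progress on in-medium properties of heavy mesons from finite-temperature EFTs, arXiv:2307.03640
\bibitem{Review} Das S K, Torres-Rincon J M and Rapp R 2024 Charm and bottom hadrons in hot hadronic matter, arXiv:2406.13286
\bibitem{TorresProc} Torres-Rincon J M 2022 Transport coefficients of heavy mesons in a thermal medium, arXiv:2212.00493
\bibitem{dAgliano} d'Agliano E G, Kumar P, Schaich W and Suhl H 1975 {\it Phys. Rev.} B {\bf 11} 2122
\bibitem{Bonig} B\"onig L and Sch\"onhammer K 1989 {\it Phys. Rev.} B {\bf 39} 7413
\bibitem{Liu} Liu Y, Fan L, Lee Y E, Fang N X, Johnson S G and Miller O D 2019 {\it ACS Photonics} {\bf 6} 395
\bibitem{Atoms} Single-atom transport near unitarity through an ultracold gas beyond mean drag, 2026, arXiv:2612.22540
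\bibitem{Yoshimori} Yoshimori A and Motchane J L 1982 {\it J. Phys. Soc. Japan} {\bf 51} 1826
\bibitem{Costi} Costi T A, Hewson A C and Zlati\'c V 1994 {\it J. Phys.: Condens. Matter} {\bf 6} 2519 (arXiv:cond-mat/9310032)
\bibitem{Meir} Meir Y and Wingreen N S 1992 {\it Phys. Rev. Lett.} {\bf 68} 2512
\bibitem{Zarand} Zar\'and G, Borda L, von Delft J and Andrei N 2004 {\it Phys. Rev. Lett.} {\bf 93} 107204
\bibitem{Goldstein} Goldstein M, Devoret M H, Houzet M and Glazman L I 2013 {\it Phys. Rev. Lett.} {\bf 110} 017002 (arXiv:1208.0319)
\bibitem{Gardiner} Gardiner C W and Collett M J 1985 {\it Phys. Rev.} A {\bf 31} 3761
\bibitem{CLM} Caron-Huot S, Laine M and Moore G D 2009 {\it J. High Energy Phys.} JHEP04(2009)053
\bibitem{Gaudin} Gaudin M 1960 {\it Nucl. Phys.} {\bf 15} 89
\bibitem{Tabakin} Tabakin F 1969 {\it Phys. Rev.} {\bf 177} 1443
\end{thebibliography}

\end{document}
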